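\documentclass[11pt,reqno]{amsart}

\usepackage[text={400pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\acm}{\ensuremath{\mathrm{ACM}(m,q,r,\mu)}}
\DeclareMathOperator{\Bet}{Beta}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[A short proof for asymmetric cooperative motion]{A short proof of the limit theorem for asymmetric cooperative motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Addario-Berry, Beckman and Lin that asymmetric cooperative motion on $\Z$ has a Beta scaling limit. The proof rests on one pointwise inequality between the mass function and the distribution function of the process, which follows by induction from the AM--GM inequality. It needs no PDE theory, no convergence theorem for numerical schemes, and no comparison between different solutions. We also obtain a local limit theorem in $L^1$, and extend the result to walks which take long steps against their drift.
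\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

\subsection{The model and the main result}

This paper gives a new proof of the limit theorem of Addario-Berry, Beckman and Lin \cite{ABL} for \emph{asymmetric cooperative motion}. In this process, a walker on $\Z$ may take a step only when $m$ independent copies of it occupy the same site as it does.

Fix an integer $m\ge1$, parameters $q\in(0,1]$ and $r\in[0,1]\setminus\{1/2\}$, and a probability distribution $\mu$ on $\Z$. Let $D,D_0,D_1,\ldots$ be iid, with
\[
\P(D=1)=rq,\qquad \P(D=0)=1-q,\qquad \P(D=-1)=(1-r)q,
\]
and write $\sigma=\E D=(2r-1)q$. Let $X_0$ have law $\mu$ and be independent of these steps. At each time $n\ge0$, sample $\tilde X^1_n,\ldots,\tilde X^m_n$ from the law of $X_n$, independently of each other, of the past, and of the steps, and put
\[
X_{n+1}=\begin{cases}
X_n+D_n&\text{if }\tilde X^1_n=\cdots=\tilde X^m_n=X_n,\\
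X_n&\text{otherwise.}
\end{cases}
\]
As in \cite{ABL}, the law of $(X_n,n\ge0)$ is denoted \acm.

\begin{thm}\label{t.main}
Let $(X_n,n\ge0)$ be \acm-distributed, and suppose that $X_0$ and $D$ are not both almost surely constant. Then
\[
\frac{\sign(\sigma)}{m+1}\left(\frac{m^m}{|\sigma|}\right)^{\frac1{m+1}}\cdot\frac{X_n}{n^{1/(m+1)}}\xrightarrow{d}B,
\]
where $B$ has the $\Bet\left(\frac{m+1}{m},1\right)$ distribution.
\end{thm}

This is \cite[Theorem 1.1]{ABL}, with the nondegeneracy hypothesis in its sharp form: if $X_0$ and $D$ are both constant, then $X_n=X_0\pm n$ and the conclusion is false. The hypothesis in \cite{ABL} is that $(q,r)\ne(1,1)$. The mirror-image deterministic case, in which $(q,r)=(1,0)$ and $\mu$ is a point mass, must be excluded there as well. Theorem~\ref{t.main} contains every other case of that statement, and also covers $(q,r)=(1,1)$ when $\mu$ is not a point mass.

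The case $m=1$, $r=1$ goes back to \cite{HRW}. Replacing $X_n$ by $-X_n$ exchanges $r$ and $1-r$, so from now on we assume that $r>1/2$, that is, $\sigma>0$.

\subsection{Proof technique}

It is observed in \cite{ABL} that the cumulative distribution function (CDF) of $X_n$ evolves by a finite difference scheme for the Hamilton--Jacobi equation
\begin{equation}\label{e.hj}
u_t+\sigma|u_x|^{m+1}=0.
\end{equation}
The proof there waits until the atoms of $X_n$ are small enough for the scheme to be monotone. It then traps the CDF between solutions with Lipschitz initial data, and applies the convergence theorem of Crandall and Lions \cite{CL} together with the theory of semicontinuous viscosity solutions. The earlier proof in \cite{HRW} uses convergence of schemes to entropy solutions of a conservation law. More recently, Morfe \cite{Morfe} has adapted the method of Barles and Souganidis to a large class of monotone recursions with two inputs, which includes totally asymmetric examples with $m=1$. Related recursions have been analyzed by constructing explicit sub- and supersolutions \cite{AC,CDS}.

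We take only a hint from \eqref{e.hj}. Its nonnegative solutions obey the gradient bound
\begin{equation}\label{e.bc}
m\sigma t\,|u_x|^{m+1}\le u.
\end{equation}
This is an instance of the regularizing effect of homogeneity found by B\'enilan and Crandall \cite{BC}; for estimates of this type for Hamilton--Jacobi equations, see Lions \cite{Lions} and Benachour and Lauren\c{c}ot \cite{BL}. The self-similar solution which describes the Beta limit attains equality in \eqref{e.bc} wherever $u<1$. We show directly that cooperative motion satisfies the same bound, with the same constant:
\begin{equation}\label{e.key}
t_n\,\P(X_n=k)^{m+1}\le\P(X_n\le k)\quad\text{for all }k\in\Z,\qquad\text{where }t_n\sim m\sigma n.
\end{equation}

Although \eqref{e.key} is one-sided, it controls $X_n$ from both sides. Small atoms force the law of $X_n$ to be spread out, so that any subsequential limit of the rescaled walk stochastically dominates $B$. Small atoms also make the walker move rarely, so that the mean of any such limit is at most $\E B$. These two facts identify the limit.

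Some of the ingredients have precedents. The idea of waiting for large atoms to disappear is from \cite{ABL}, and the threshold in \eqref{e.small} below is the one used there. A bound on the atoms is used in \cite{ABCL} to control the conditional variances of symmetric cooperative motion. Discrete forms of other one-sided PDE estimates, those of Oleinik and of Aronson and B\'enilan, appear in \cite{IPZ} and \cite{DM}, respectively. No result from any of these papers is used in our proofs, and neither is \eqref{e.bc}.

Section~\ref{s.gradient} proves \eqref{e.key}, assuming that the atoms of $X_n$ are eventually small. Section~\ref{s.general} checks this assumption, and Section~\ref{s.limit} deduces Theorem~\ref{t.main}. Section~\ref{s.extensions} contains two extensions and describes where the method stops.

\subsection{Notation}

We write $a=rq$ and $b=(1-r)q$, so that $a+b=q$ and $a-b=\sigma$, and we set
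\[
p^n_k=\P(X_n=k),\qquad w^n_k=(p^n_k)^{m+1},\qquad F^n_k=\P(X_n\le k).
\]
Unlike in \cite{ABL}, the inequality defining $F^n_k$ is not strict. For a sequence $(h_k)_{k\in\Z}$, let
\[
(Lh)_k=\E[h_{k-D}]-h_k=a(h_{k-1}-h_k)+b(h_{k+1}-h_k).
\]
Since $w^n_k$ is the probability that at time $n$ the walker is at $k$ and is allowed to step,
\begin{equation}\label{e.rec}
p^{n+1}_k=p^n_k+(Lw^n)_k
\qquad\text{and}\qquad
F^{n+1}_k=F^n_k-aw^n_k+bw^n_{k+1}.
\end{equation}
Finally, let $\alpha=m/(m+1)$. Then $\P(B\le x)=x^{1/\alpha}$ for $x\in[0,1]$, and $\E B=\int_0^1u^\alpha\,du$.

\section{A gradient bound for the finite difference scheme}\label{s.gradient}

The following proposition is the precise form of \eqref{e.key}.

\begin{prop}\label{p.gradient}
Suppose that $N\ge0$ is an integer such that
\begin{equation}\label{e.small}
q(m+1)(p^n_k)^m\le1\qquad\text{for all }n>N\text{ and }k\in\Z,
\end{equation}
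and let $t_n=1+m\sigma\max(n-N,0)$. Then $t_nw^n_k\le F^n_k$ for all $n\ge0$ and $k\in\Z$.
\end{prop}

\begin{proof}
We show by induction on $n$ that $z^n_k:=F^n_k-t_nw^n_k$ is nonnegative for all $k$. For $n\le N$ this holds because $t_n=1$ and $w^n_k\le p^n_k\le F^n_k$.

Suppose that it holds for some $n\ge N$. Fix $k$, and let $c=(m+1)(p^{n+1}_k)^m$. The AM--GM inequality, applied to $w^n_j$ and $m$ copies of $w^{n+1}_k$, gives
\begin{equation}\label{e.amgm}
c\,p^n_j\le w^n_j+mw^{n+1}_k\qquad\text{for all }j\in\Z.
\end{equation}
We have $(LF^n)_k=-ap^n_k+bp^n_{k+1}$ and, by \eqref{e.rec}, $(Lw^n)_k=p^{n+1}_k-p^n_k$. Since $t_n\ge1\ge a$, we may use \eqref{e.amgm} with $j=k$ and $j=k+1$ to get
\begin{equation}\label{e.step}
\begin{aligned}
c\,(Lz^n)_k
&=(t_n-a)\,cp^n_k+b\,cp^n_{k+1}-(m+1)t_nw^{n+1}_k\\
&\le(t_n-a)w^n_k+bw^n_{k+1}-(t_n+m\sigma)w^{n+1}_k\\
&=z^{n+1}_k-z^n_k.
\end{aligned}
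\end{equation}
The last equality uses the recurrence for $F$ in \eqref{e.rec} and $t_{n+1}=t_n+m\sigma$. Thus
\[
z^{n+1}_k\ge(1-qc)z^n_k+ac\,z^n_{k-1}+bc\,z^n_{k+1},
\]
and the right-hand side is nonnegative because $qc\le1$ by \eqref{e.small}.
\end{proof}

\section{General initial conditions}\label{s.general}

The next lemma shows that \eqref{e.small} always holds for some $N$. It takes the place of \cite[Lemma~4.1]{ABL}. We avoid the case analysis needed there by following the total mass of the $i$ largest atoms for every $i$. The opening observation of the proof is also part of \cite[Lemma~3.4]{ABL}.

\begin{lemma}\label{l.atoms}
If $X_0$ and $D$ are not both almost surely constant, then $\max_kp^n_k\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $g(x)=x^{m+1}$ and $f(x)=x-g(x)$. If $x\ge y$ are the masses of two distinct sites, then $x+y\le1$, so
\[
0\le g(x)-g(y)=(x-y)\sum_{j=0}^mx^jy^{m-j}\le(x-y)(x+y)^m\le x-y.
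\]
Hence both $f$ and $g$ preserve the order of the masses.

Let $\pi^n_1\ge\pi^n_2\ge\cdots$ be the masses of the atoms of $X_n$, followed by zeros if there are only finitely many. For $i\ge1$, set
\[
S^n_i=\pi^n_1+\cdots+\pi^n_i,
\qquad
\delta^n_i=\min_{h\in\{f,g\}}\big(h(\pi^n_i)-h(\pi^n_{i+1})\big)\ge0.
\]
Let $T$ be a set of $i$ sites carrying the masses $\pi^n_1,\ldots,\pi^n_i$. For $h\in\{f,g\}$, replacing $T$ by any other set of $i$ sites lowers the sum $\sum_{k\in T}h(p^n_k)$ by at least $\delta^n_i$. Now let $I$ be any set of $i$ sites. When $D\ne0$, the sets $I$ and $I-D$ cannot both equal $T$. Therefore, by \eqref{e.rec},
\[
\P(X_{n+1}\in I)=\E\bigg[\sum_{k\in I}f(p^n_k)+\sum_{k\in I-D}g(p^n_k)\bigg]\le S^n_i-q\delta^n_i.
\]
Maximizing over $I$ gives $S^{n+1}_i\le S^n_i-q\delta^n_i$.

It follows that, for each $i$, the sequence $S^n_i$ converges and $\delta^n_i\to0$. So the limits $\pi_i=\lim_n\pi^n_i$ exist, and for each $i$ either $f(\pi_i)=f(\pi_{i+1})$ or $g(\pi_i)=g(\pi_{i+1})$. The second alternative implies the first, as $g$ is injective on $[0,1]$. Since $\pi_i\le1/i$, we get $f(\pi_1)=\lim_if(\pi_i)=0$, and so $\pi_1\in\{0,1\}$.

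If $\pi_1=1$, then since $\pi^n_1=S^n_1$ is nonincreasing, both $X_0$ and $X_1$ are constant. But when $X_0$ is constant we have $X_1=X_0+D_0$, so $D_0$ is constant too, contrary to hypothesis. Hence $\pi_1=0$.
\end{proof}

\section{Identifying the limit}\label{s.limit}

We now draw the two consequences of the gradient bound described in the introduction.

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Lemma~\ref{l.atoms}, Proposition~\ref{p.gradient} applies for some $N$. Put
\[
\eta_n=t_n^{-1/(m+1)},\qquad
s_n=\frac1{\alpha\eta_n}\sim(m+1)\Big(\frac{\sigma n}{m^m}\Big)^{1/(m+1)}.
\]
We must show that $X_n/s_n\xrightarrow{d}B$. The proposition says that $p^n_k\le\eta_n(F^n_k)^{1-\alpha}$. In particular $F^n_k\le F^n_{k-1}+\eta_n$, and so
\begin{equation}\label{e.atom}
p^n_k\le\eta_n\,(F^n_{k-1}+\eta_n)^{1-\alpha}.
\end{equation}

\smallskip
\noindent\emph{An upper bound on the mean.}
Given $X_0,\ldots,X_j$, the increment $X_{j+1}-X_j$ has mean $\sigma(p^j_{X_j})^m$ and second moment $q(p^j_{X_j})^m$. Therefore
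\begin{equation}\label{e.doob}
X_n=X_0+A_n+M_n,\qquad A_n=\sigma\sum_{j<n}(p^j_{X_j})^m\ge0,\qquad \E M_n^2\le\frac q\sigma\,\E A_n,
\end{equation}
where $(M_n,n\ge0)$ is a martingale started at $0$. Since $m(1-\alpha)=\alpha$ and $p^j_k=F^j_k-F^j_{k-1}$, the bound \eqref{e.atom} gives
\[
\E\big[(p^j_{X_j})^m\big]\le t_j^{-\alpha}\sum_{k\in\Z}p^j_k\,(F^j_{k-1}+\eta_j)^\alpha\le t_j^{-\alpha}\int_0^1(u+\eta_j)^\alpha\,du.
\]
The integral tends to $\E B$ as $j\to\infty$, and
\[
\sigma\sum_{j<n}t_j^{-\alpha}\sim\sigma(m\sigma)^{-\alpha}(m+1)\,n^{1/(m+1)}\sim s_n.
\]
Hence $\limsup_n\E A_n/s_n\le\E B$. In particular $(A_n/s_n,n\ge0)$ is tight and $\E M_n^2=O(s_n)$, so $(X_n-A_n)/s_n\to0$ in probability by \eqref{e.doob}. Thus $(X_n/s_n,n\ge0)$ is tight, and any subsequential limit in distribution $Y$ is also a subsequential limit of $A_n/s_n$. By the nonnegativity of $A_n$ and Fatou's lemma,
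\begin{equation}\label{e.mean}
Y\ge0\qquad\text{and}\qquad\E Y\le\E B.
\end{equation}

\smallskip
\noindent\emph{A stochastic lower bound.}
By the concavity of $u\mapsto u^\alpha$ and \eqref{e.atom},
\[
(F^n_k+\eta_n)^\alpha-(F^n_{k-1}+\eta_n)^\alpha\le\alpha\,p^n_k\,(F^n_{k-1}+\eta_n)^{\alpha-1}\le\alpha\eta_n=\frac1{s_n}.
\]
Let $\eps>0$, and let $x>0$ satisfy $\P(Y=x)=0$. Summing over $-\eps s_n<k\le xs_n$ yields
\[
\big(\P(X_n\le xs_n)+\eta_n\big)^\alpha-\big(\P(X_n\le-\eps s_n)+\eta_n\big)^\alpha\le x+\eps+\frac1{s_n}.
\]
Let $n\to\infty$ along the subsequence, and then let $\eps\to0$. Since $Y\ge0$, we obtain $\P(Y\le x)\le x^{1/\alpha}$. By right-continuity, it follows that $\P(Y>x)\ge\P(B>x)$ for every $x\ge0$.

\smallskip
On the other hand, \eqref{e.mean} gives
\[
\int_0^\infty\big(\P(Y>x)-\P(B>x)\big)\,dx=\E Y-\E B\le0.
\]
The integrand is nonnegative and right-continuous, so it vanishes identically. Every subsequential limit of the tight sequence $X_n/s_n$ therefore has the law of $B$, which proves the theorem.
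\end{proof}

\section{Generalizations and Limitations}\label{s.extensions}

We close with two further consequences of the argument and one obstacle to extending it.

\medskip
\noindent\emph{1. A local limit theorem.}
Because \eqref{e.key} has the sharp constant, it upgrades convergence in distribution to convergence of densities. Let $s_n$ be as in Section~\ref{s.limit}, and let $\varphi$ be the density of $B$, so that $\varphi(x)=\alpha^{-1}x^{1/m}$ on $[0,1]$.

\begin{cor}
In the setting of Theorem~\ref{t.main}, with $\sigma>0$, the probability densities $\varphi_n(x)=s_n\P(X_n=\lfloor xs_n\rfloor)$ converge to $\varphi$ in $L^1(\R)$.
\end{cor}

\begin{proof}
For $x\in[0,1]$, Proposition~\ref{p.gradient} and Theorem~\ref{t.main} give
\[
\varphi_n(x)\le\alpha^{-1}\P(X_n\le xs_n)^{1-\alpha}\longrightarrow\varphi(x).
\]
So $\int_0^1(\varphi_n-\varphi)_+\to0$ by bounded convergence. Theorem~\ref{t.main} also gives $\int_{\R\setminus[0,1]}\varphi_n\to0$. Hence $\int_\R|\varphi_n-\varphi|=2\int_\R(\varphi_n-\varphi)_+\to0$.
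\end{proof}

\noindent\emph{2. Long steps against the drift.}
A Beta limit for more general step distributions is conjectured in \cite[Section~5.2]{ABL}. It is also shown there that the scheme for the CDF fails to be monotone as soon as $\P(|D|>1)>0$. Our argument does not need that monotonicity, and it proves the following case of the conjecture.

\begin{thm}
Define $(X_n,n\ge0)$ as in Section~\ref{s.intro}, but let $D$ be any integer random variable with $D\le1$, $\E D^2<\infty$ and $\sigma:=\E D>0$. If $X_0$ and $D$ are not both almost surely constant, then the conclusion of Theorem~\ref{t.main} holds.
\end{thm}

\begin{proof}
Let $q=\P(D\ne0)$, $a=\P(D=1)$ and $b_j=\P(D\le-j)$ for $j\ge1$, so that $\sigma=a-\sum_jb_j$. With $(Lh)_k=\E[h_{k-D}]-h_k$, the first identity in \eqref{e.rec} still holds, and the proof of Lemma~\ref{l.atoms} is unchanged. Moreover,
\[
(LF^n)_k=-ap^n_k+\sum_{j\ge1}b_jp^n_{k+j},
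\qquad
F^{n+1}_k=F^n_k-aw^n_k+\sum_{j\ge1}b_jw^n_{k+j}.
\]
Thus \eqref{e.step} holds with $bp^n_{k+1}$ and $bw^n_{k+1}$ replaced by these two sums. It gives $z^{n+1}_k\ge z^n_k+c(Lz^n)_k$, which is again a convex combination of values of $z^n$ when $qc\le1$. So Proposition~\ref{p.gradient} holds. In Section~\ref{s.limit}, the only change is that the second moment $q$ of the step becomes $\E D^2$.
\end{proof}

\noindent\emph{3. Long steps along the drift.}
If $\P(D\ge2)>0$, then $p^n_{k-1}$ enters $(LF^n)_k$ with a negative coefficient, and \eqref{e.amgm} points the wrong way for that term. The induction in Section~\ref{s.gradient} does not apply as it stands, and we make no claim about this case. The argument of Section~\ref{s.limit} uses only $\sigma>0$, $\E D^2<\infty$ and \eqref{e.key}, so it is natural to ask for which step distributions an asymptotic form of \eqref{e.key} survives.

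\end{document}
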